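\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\renewcommand{\arraystretch}{1.4}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Cl}{Cl}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{fact}[theorem]{Fact}

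\title[Lattice Lifts for Time Reversal Symmetries]{Lattice Lifts for Time Reversal Symmetries of Abelian Anyons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every nondegenerate quadratic form on a finite abelian group is the discriminant form of an even lattice, by a theorem of Wall. We determine, for every $N$, which isometries and anti-isometries of such a form are induced by a lattice map of order dividing $N$. Isometries always lift without changing order. For anti-isometries we give a complete set of obstructions, which includes an infinite family of parities arising from Artin reciprocity. This decides when a time reversal symmetry of a bosonic abelian Chern--Simons theory is a finite order symmetry of some $K$-matrix for that theory.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{Wal63}, Wall proved that every metric group $(A,q)$, that is, every finite abelian group with a nondegenerate quadratic form, is the discriminant form $D(L)$ of an even lattice $L$. Nikulin later showed that if $L$ is indefinite and of large enough rank, then every isometry of $D(L)$ is induced by an isometry of $L$ \cite[Theorem 1.14.2]{Nik80}. His theorem gives no control over the order of the lift, which may be infinite. In this paper we solve the lifting problem with prescribed order, both for isometries and for \emph{anti-isometries}, which are automorphisms $T$ of $A$ with $q\circ T=-q$.

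The problem comes from abelian Chern--Simons theory. An even lattice, or $K$-matrix, defines a classical action, and its discriminant form describes the anyons of the quantum theory \cite{BM05}. Isometries of the metric group are the unitary symmetries of the anyons, and anti-isometries are their time reversal symmetries. A finite group can be coupled to the classical theory through its action on the gauge fields only if it acts on the lattice. One would therefore like to know which symmetries are missed by working with $K$-matrices.

Lee and Tachikawa \cite{LT18} distinguish the time reversal symmetries that come from an involution of a $K$-matrix from the general ones. They point out that such an involution, if it preserves a cocycle factor, forces a certain $H^3$ obstruction to vanish; the general vanishing statement is the subject of \cite{Ori25}. Delmastro and Gomis \cite{DG21} determine which symmetries of a \emph{given} $K$-matrix are classical. Geiko and Moore \cite{GM22} characterize the abelian theories that have a time reversal symmetry, and partially describe the classically symmetric ones. Lifts of unitary symmetries to an enlarged lattice are discussed in \cite{LF14}. To our knowledge, it has remained open which time reversal symmetries lift with finite order when the lattice is allowed to vary, even for $T^2=1$.

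We work with the boundary map from lattices to finite forms in the presence of a group action. For isometries of bilinear forms, this map has been studied at the level of Witt classes in \cite{ACH77,Sto77,BT20}, and the use of class field theory in this setting goes back to the first two of these works. We take the method from them. Here we must realize a given quadratic form and not merely its Witt class, and the relevant involution of a cyclotomic field is $\zeta\mapsto-\zeta^{-1}$. Its fixed field has no real places, and this is the source of the new obstructions.

\subsection{Results}

Let $\epsilon\in\{\pm1\}$, and let $T$ be an automorphism of a metric group $(A,q)$ with $q\circ T=\epsilon q$ and $T^N=1$. We take $N$ to be even if $\epsilon=-1$. An \emph{$N$-lift} of $T$ consists of an even lattice $(L,Q)$, an automorphism $\tau$ of $L$ with
\[
Q\circ\tau=\epsilon Q,\qquad \tau^N=1,
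\]
and an isometry $D(L)\cong A$ that carries $\tau$ to $T$.

Two kinds of invariants enter the answer. The first is the normalized Gauss sum
\[
\gamma(A)=|A|^{-1/2}\sum_{a\in A}e^{2\pi i q(a)},
\]
which equals $\pm1$ when $A$ has an anti-isometry. The second is the parity $\mu_\m(A)$ of the number of times that a given simple module, labeled by $\m$, occurs in a composition series of $(A,T)$. When $4\mid N$, the self-dual simple modules are distributed among the components $\cC$ of an explicit graph $\Gamma_N$, whose vertices are the multiples of $4$ dividing $N$ (Definition \ref{def:graph}). We write $\nu_\cC(A)$ for the sum of the parities belonging to $\cC$. The answer is given in Table \ref{table:main}; hermitian labels are defined in Section \ref{sec:anisotropic}.

\begin{table}[h]
\caption{Existence of an $N$-lift}\label{table:main}
\begin{tabular}{|c|c|c|}\hline
Case & Necessary and sufficient condition & Theorem\\ \hline
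$\epsilon=1$ & None & \ref{thm:unitary}\\ \hline
$\epsilon=-1$, $N\equiv2\bmod4$ &
\begin{tabular}{c}$\gamma(A)=1$, $\;q(a+T^{N/2}a)=0$ for all $a$,\\ and $\mu_\m(A)=0$ for all hermitian $\m$\end{tabular}
& \ref{thm:two}\\ \hline
$\epsilon=-1$, $N\equiv0\bmod4$ &
\begin{tabular}{c}$\gamma(A)=1$, and $\nu_\cC(A)=0$ for all\\ components $\cC$ not containing $4$\end{tabular}
& \ref{thm:four}\\ \hline
\end{tabular}
\end{table}

When $N$ is a power of $2$ there are no parity conditions. In particular, a time reversal symmetry with $T^2=1$ has a lift of finite order if and only if $\gamma(A)=1$. It then has a $4$-lift, and it has a $2$-lift precisely when $q(a+Ta)=0$ for all $a$.

For other orders the parity conditions cannot be dropped. In Section \ref{sec:nonexistence} we show that infinitely many independent ones survive even when the order of the lift is allowed to grow. For example, the untwisted gauge theory of $(\Z/3\Z)^4$ has a time reversal symmetry of order $56$ with no lift of finite order.

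We treat only even lattices, and so only bosonic theories. The reduction in Section \ref{sec:reduction} holds for every finite group, but the criteria above concern cyclic groups.

\section{Background}

General references for this section are \cite{MH73} and \cite{Nik80}. We write all forms additively.

\begin{definition}
A \emph{metric group} is a finite abelian group $A$ with a function $q\colon A\to\Q/\Z$ such that $q(-a)=q(a)$ and
\[
b(a,a'):=q(a+a')-q(a)-q(a')
\]
is biadditive and nondegenerate. We write $A^-$ for $(A,-q)$. A subgroup $I$ is \emph{isotropic} if $q|_I=0$, and \emph{Lagrangian} if in addition $I=I^\perp$.
\end{definition}

One has $q(na)=n^2q(a)$ and $b(a,a)=2q(a)$. If $I$ is isotropic, then $I^\perp/I$ is a metric group of order $|A|/|I|^2$.

An \emph{even lattice} is a free $\Z$-module $L$ of finite rank with a quadratic form $Q\colon L\to\Z$ whose bilinear form $(x,y)=Q(x+y)-Q(x)-Q(y)$ has nonzero determinant. If $L^\#\subset L\otimes\Q$ is the dual lattice, then $D(L)=L^\#/L$ is a metric group under $Q$ modulo $\Z$.

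\begin{fact}\label{fact:lattices}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Every metric group is isometric to some $D(L)$ \cite[Theorem 6]{Wal63}.
\item If $L$ has signature $s$, then $\gamma(D(L))=e^{2\pi i s/8}$ \cite[Appendix 4]{MH73}.
\item The even overlattices of $L$ are the preimages in $L^\#$ of the isotropic subgroups $I\subset D(L)$, and the preimage of $I$ has discriminant form $I^\perp/I$ \cite[Proposition 1.4.1]{Nik80}.
\end{enumerate}
\end{fact}

It follows that $\gamma(I^\perp/I)=\gamma(A)$. Clearly $\gamma$ is multiplicative under orthogonal sums.

We also need two results on ideal class groups. The first is the description of the norm map given by the Hilbert class field (see \cite[Theorem 10.1 and the Appendix]{Was97}). The second is due to Hecke \cite[Theorem 176]{Hec81}.

\begin{fact}\label{fact:cft}
Let $E/F$ be a quadratic extension of number fields.
\begin{enumerate}[label=(\roman*)]
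\item If some finite or infinite place ramifies, then $\Nm\colon\Cl_E\to\Cl_F$ is onto. If no place ramifies, then the class of a fractional ideal $\fc$ of $F$ is a norm if and only if $\sum_{\mathfrak p\text{ inert}}v_{\mathfrak p}(\fc)$ is even.
\item The class of the different $\fd_F$ of $F/\Q$ is a square in $\Cl_F$. In particular, it is a norm.
\end{enumerate}
\end{fact}

\section{Reduction by Isotropic Subgroups}\label{sec:reduction}

Let $G$ be a finite group with a homomorphism $w\colon G\to\{\pm1\}$. The purpose of this section is to show that, apart from one elementary condition, the lifting problem is unchanged by passing from $A$ to $I^\perp/I$. Statements of this kind are familiar from the localization sequence of surgery theory \cite{Ran81}. Our modules need not have finite projective dimension over $\Z[G]$, so we give a direct construction.

\begin{definition}
A \emph{$G$-metric group} is a metric group with a $G$-module structure such that $q(ga)=w(g)q(a)$. A \emph{$G$-lattice} is an even lattice with a $G$-module structure such that $Q(gx)=w(g)Q(x)$. A $G$-metric group is \emph{realizable} if it is equivariantly isometric to $D(L)$ for a $G$-lattice $L$. It is \emph{admissible} if
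\[
b(a,ga)=0\quad\text{for all $a\in A$ and all $g\in G$ with $g^2=1$ and $w(g)=-1$.}
\]
\end{definition}

For such $g$ we have $b(a,ga)=q(a+ga)$. Admissibility passes to orthogonal sums, to $A^-$, and to $I^\perp/I$ for a $G$-stable isotropic $I$.

\begin{lemma}\label{lem:necessary}
A realizable $G$-metric group $A$ is admissible. If $w$ is nontrivial, it also satisfies $\gamma(A)=1$.
\end{lemma}

\begin{proof}
Write $A=D(L)$. If $g^2=1$ and $w(g)=-1$, then $(x,gx)=-(gx,g^2x)=-(x,gx)$ for $x\in L^\#$, so this rational number is zero. If $w$ is nontrivial, then $Q$ is isometric to $-Q$. Hence $L$ has signature zero, and Fact \ref{fact:lattices}(ii) applies.
\end{proof}

\begin{lemma}\label{lem:lagrangian}
An admissible $G$-metric group $A$ with a $G$-stable Lagrangian subgroup $I$ is realizable.
\end{lemma}

\begin{proof}
Choose a finitely generated free $\Z[G]$-module $P$ and an equivariant surjection $\phi\colon P\to A$. We first lift $q\circ\phi$ to a quadratic form $Q_0\colon P\to\Q$ with $Q_0\circ g=w(g)Q_0$.

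Let $X$ be a $\Z$-basis of $P$ that $G$ permutes freely. A quadratic form on $P$ is specified by its values at the elements $x\in X$ and by the values of its bilinear form at the two-element subsets $\{x,y\}\subset X$. For one representative of each $G$-orbit, choose a rational lift of $q(\phi x)$ or of $b(\phi x,\phi y)$, and transport it along the orbit using the signs $w(g)$. This is consistent provided that we choose the lift $0$ whenever the stabilizer contains an element $g$ with $w(g)=-1$. That happens only for a subset $\{x,gx\}$ with $g^2=1$, and there $0$ is a lift by admissibility.

Now put $V=(P\otimes\Q)\oplus\Hom(P,\Q)$, with
\[
Q(x,\xi)=Q_0(x)+\xi(x),\qquad g(x,\xi)=\big(gx,\;w(g)\,\xi\circ g^{-1}\big).
\]
This form is nondegenerate, and $Q\circ g=w(g)Q$. Let $M\subset V$ consist of the pairs $(x,\xi)$ such that $x\in P$ and
\[
\xi\equiv b(\phi(-),c)\pmod\Z\qquad\text{for some }c\in I.
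\]
The element $c$ is determined by $\xi$, and every $c\in I$ occurs because $P$ is free. The group $M$ is $G$-stable and contains $P\oplus\Hom(P,\Z)$ with finite index. The map
\[
p\colon M\to A,\qquad p(x,\xi)=\phi(x)+c,
\]
is an equivariant surjection. Since $q(c)=0$, we have $Q\equiv q\circ p$ modulo $\Z$ on $M$. Thus $L=\ker p$ is a $G$-lattice contained in $M^\#$.

Conversely, let $(y,\eta)\in M^\#$. Pairing with the elements $(0,\xi)$ of $M$ shows first that $y\in P$, and then that $\phi(y)\in I^\perp=I$. Pairing with the elements $(x,0)$ shows that $\eta\equiv b(\phi(-),-\phi(y))$. So $(y,\eta)$ lies in $M$, with $c=-\phi(y)$, and hence lies in $L$. We conclude that $L=M^\#$, and that $p$ identifies $D(L)=M/L$ with $A$.
\end{proof}

\begin{proposition}\label{prop:moves}
Let $A$ be an admissible $G$-metric group. Neither of the following moves changes whether $A$ is realizable:
\begin{enumerate}[label=(M\arabic*)]
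\item replacing $A$ by $A\oplus B$, where $B$ is realizable;
\item replacing $A$ by $I^\perp/I$, where $I$ is a $G$-stable isotropic subgroup.
\end{enumerate}
\end{proposition}

\begin{proof}
Realizability passes to orthogonal sums and to opposites. By Fact \ref{fact:lattices}(iii), it also passes from $A$ to $I^\perp/I$.

Suppose that $B$ and $A\oplus B$ are realizable. Then so is $A\oplus B\oplus B^-$, and reducing by the diagonal of $B\oplus B^-$ gives $A$. This settles (M1).

Suppose that $B=I^\perp/I$ is realizable. The image of the diagonal map $I^\perp\to A\oplus B^-$ is stable and isotropic, and it is Lagrangian because $|I^\perp|^2=|A||B|$. So $A\oplus B^-$ is realizable by Lemma \ref{lem:lagrangian}, and $A$ is realizable by (M1).
\end{proof}

\section{Anisotropic Metric Groups with a Cyclic Action}\label{sec:anisotropic}

From now on $G=\langle t\rangle$ is cyclic of order $N$, and $w(t)=\epsilon$. Thus $T$ has an $N$-lift exactly when $A$ is realizable with $t$ acting as $T$. Call a $G$-metric group \emph{anisotropic} if it has no nonzero $G$-stable isotropic subgroup. Repeated use of (M2) always leads to an anisotropic group, and we now describe these. The arguments are of a standard type; compare \cite[Section 3]{BT20} and the weakly anisotropic groups of \cite[Appendix A]{DGNO10}.

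Let $R=\Z[t]/(t^N-1)$, with the involution $\bar t=\epsilon t^{-1}$. In a $G$-metric group we have $b(ra,a')=b(a,\bar ra')$ for $r\in R$. As a finite $R$-module, $A$ is the direct sum of its primary components $A_\m$, indexed by the maximal ideals of $R$, and $A_\m$ is orthogonal to $A_{\m'}$ unless $\m'=\bar\m$.

\begin{definition}
Let $\m\subset R$ be a maximal ideal. Its \emph{characteristic} is that of the finite field $R/\m$, and its \emph{level} is the order of $t$ in that field. We call $\m$ \emph{self-dual} if $\bar\m=\m$. A self-dual ideal is \emph{orthogonal} if the induced involution of $R/\m$ is trivial, which means that $t^2-\epsilon\in\m$. Otherwise it is \emph{hermitian}. For self-dual $\m$, we let $\mu_\m(A)\in\Z/2\Z$ be the parity of the length of the $R$-module $A_\m$.
\end{definition}

The only orthogonal ideal of characteristic $2$ is $\m_0=(2,t-1)$. The parities $\mu_\m$ are additive. They are unchanged by (M2), because $b$ identifies $(A/I^\perp)_\m$ with the character group of $I_\m$.

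\begin{lemma}\label{lem:anisotropic}
Let $A$ be anisotropic. Then $A$ is the orthogonal sum of the $A_\m$ with $\m$ self-dual. For $\m\ne\m_0$, the component $A_\m$ is an orthogonal sum of lines over $R/\m$. If $\m$ is hermitian, then there is at most one line, so $A_\m=0$ whenever $\mu_\m(A)=0$.
\end{lemma}

\begin{proof}
Suppose that $b$ vanishes on a submodule $I\subset A_\m$, where $\m\neq\m_0$. Then $q|_I$ is a $t$-invariant homomorphism to $\frac12\Z/\Z$. It factors through $I/\m_0I=0$, so $I$ is isotropic and hence zero.

This shows that $A_\m=0$ unless $\m$ is self-dual. For self-dual $\m\ne\m_0$ it shows that $\m A_\m=0$, since otherwise $b$ would vanish on the last nonzero $\m^jA_\m$. Put $k=R/\m$, of characteristic $\ell$. There is a unique form $h\colon A_\m\times A_\m\to k$ with
\begin{equation}\label{eq:h}
b(ra,a')=\tfrac1\ell\Tr_{k/\F_\ell}\big(r\,h(a,a')\big)\qquad(r\in k),
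\end{equation}
and it is hermitian with respect to the induced involution of $k$. If $h(a,a)=0$, then $b$ vanishes on $ka$, so $a=0$. Therefore $A_\m$ has an orthogonal basis. If the involution is nontrivial, then the norm from $k$ to the fixed field is onto, so every hermitian plane contains a nonzero $a$ with $h(a,a)=0$. The dimension is then at most one.
\end{proof}

\begin{notation}
For $\theta\in\frac14\Z/\Z$, let $S_\theta$ be the group $(\Z/2\Z)^2$ with basis $a,ta$ exchanged by $t$, and with
\[
q(a)=q(ta)=\theta,\qquad q(a+ta)=\tfrac12.
\]
This requires $N$ to be even, and $2\theta=0$ if $\epsilon=-1$. We have $\gamma(S_\theta)=e^{2\pi i\theta}$. Let $Y$ be the group $(\Z/2\Z)^2$ with $t=1$ and $q=\frac12$ on all nonzero elements, so that $\gamma(Y)=-1$. In physical terms, $S_0$ is the toric code with its two nontrivial bosons exchanged, and $Y$ is the three-fermion theory.
\end{notation}

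\begin{lemma}\label{lem:unipotent}
Let $A=A_{\m_0}$ be nonzero and anisotropic.
\begin{enumerate}[label=(\roman*)]
\item If $\epsilon=1$, then $A$ is an orthogonal sum of groups $S_\theta$ and of groups on which $t$ acts as $1$ or as $-1$.
\item If $\epsilon=-1$, then $|A|=8$, or $A$ is one of $Y$, $S_0$ and $S_{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
When $\epsilon=1$, we may assume by induction that $A$ has no nonzero nondegenerate subgroup on which $t$ acts as $1$ or as $-1$, since such a subgroup splits off orthogonally.

Let $U=\{a:2a=0,\ ta=a\}$, which is nonzero. Every nonzero $f\in U$ has $q(f)=\frac12$. Indeed, $4q(f)=0$ and $q(f)\neq0$. The values $\pm\frac14$ are excluded by our assumption if $\epsilon=1$, and by $q(f)=-q(f)$ if $\epsilon=-1$. Consequently $b(f,f')=\frac12$ for any two distinct nonzero elements of $U$. If there are two such elements, they span a copy of $Y$. Its orthogonal complement meets $U$ trivially and so is zero, giving $A=Y$.

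We may thus assume $U=\{0,f\}$. Since $b(f,f)=0$, the group $B=f^\perp/\langle f\rangle$ has order $|A|/4$, and $b$ induces a nondegenerate pairing on it. We claim that
\begin{equation}\label{eq:claim}
a\notin\langle f\rangle,\quad 2a\in\langle f\rangle,\quad ta-a\in\langle f\rangle
\quad\Longrightarrow\quad 2a=0,\quad ta=a+f.
\end{equation}
If $2a=f$, then $ta=\pm a$, and $q(a)$ has order $8$ because $4q(a)=\frac12$. For $\epsilon=-1$ this contradicts $q(ta)=-q(a)$. For $\epsilon=1$ it makes $\langle a\rangle\cong\Z/4\Z$ nondegenerate, contrary to our assumption. So $2a=0$, and $ta\neq a$ because $a\notin U$.

If $B=0$, then \eqref{eq:claim} applies to any $a\notin\langle f\rangle$, and shows that $A$ is some $S_\theta$.

If $B\ne0$, let $a\in f^\perp$ represent any nonzero element of $B$ killed by $\m_0$. By \eqref{eq:claim}, we have $\epsilon q(a)=q(a+f)=q(a)+\frac12$. This forces $\epsilon=-1$ and $b(a,a)=\frac12$. Hence the class of $a$ spans a stable nondegenerate subgroup of $B$. If its complement were nonzero, it would contain the class of another such element $a'$. Then $a+a'$ would be a third, and yet $b(a+a',a+a')=0$. So $|B|=2$ and $|A|=8$.
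\end{proof}

\section{Cyclotomic Lattices}\label{sec:cyclotomic}

We next build the lattices that will be used in the move (M1). They are ideal lattices in the sense of \cite{Bay99}. For $d\mid N$, let $\Phi_d$ be the cyclotomic polynomial, and identify $R/(\Phi_d)$ with the ring of integers $\Z[\zeta_d]$ of $E_d=\Q(\zeta_d)$. The primes of $E_d$ are then the maximal ideals of $R$ that contain $\Phi_d$. An ideal of characteristic $\ell$ and level $e$ contains $\Phi_d$ exactly when $d=e\ell^k$ for some $k\ge0$.

\subsection{Hermitian Lattices}

In this subsection we assume either that $\epsilon=1$ and $d\ge3$, or that $\epsilon=-1$, $4\mid d$ and $d\ge8$. The involution of $R$ then induces a nontrivial automorphism of $E=E_d$, with fixed field $F=F_d$. A self-dual prime of $E$ is inert over $F$ if it is hermitian, and ramified if it is orthogonal. For $\epsilon=1$ the field $F$ is totally real, so the infinite places ramify. For $\epsilon=-1$ it contains $\zeta_d-\zeta_d^{-1}$ and is totally imaginary, so they do not.

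For $\delta\in F^\times$, consider the quadratic form
\[
Q_\delta(x)=\Tr_{F/\Q}(\delta x\bar x)
\]
on $E$. Its bilinear form is $\Tr_{E/\Q}(\delta x\bar y)$, and $Q_\delta(\zeta_dx)=\epsilon Q_\delta(x)$. Let $\fa$ be a fractional ideal of $E$ such that the ideal $\fc=\delta\Nm(\fa)\fd_F$ of $F$ is integral. Then $Q_\delta(\fa)\subset\Tr_{F/\Q}(\fd_F^{-1})\subset\Z$, so $\fa$ is a $G$-lattice. Its dual is $(\delta\bar\fa\fd_E)^{-1}$, and therefore
\begin{equation}\label{eq:ideal}
D(\fa,Q_\delta)\cong\Z[\zeta_d]\big/\fc\,\fd_{E/F}\qquad\text{as $R$-modules.}
\end{equation}
At a hermitian prime lying over $\mathfrak p$, this module has length $v_{\mathfrak p}(\fc)$.

\begin{lemma}\label{lem:existence}
Let $\Sigma$ be a finite set of hermitian primes of $E_d$. Suppose that some place ramifies in $E_d/F_d$, or that $|\Sigma|$ is even. Then there is a $G$-lattice $L$ such that a hermitian ideal $\m\subset R$ has $\mu_\m(D(L))=1$ exactly when $\m\in\Sigma$.
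\end{lemma}

\begin{proof}
Let $\fc$ be the product of the primes of $F$ below $\Sigma$. By Fact \ref{fact:cft}, the class of $\fc\,\fd_F^{-1}$ is a norm. So $\fc=\delta\Nm(\fa)\fd_F$ for some $\delta$ and $\fa$, and \eqref{eq:ideal} gives the result.
\end{proof}

\begin{lemma}\label{lem:reciprocity}
If no place ramifies in $E_d/F_d$, then the sum of the parities $\mu_\m(D(\fa,Q_\delta))$ over the self-dual primes $\m$ of $E_d$ is zero.
\end{lemma}

\begin{proof}
The class of $\fc=\delta\Nm(\fa)\fd_F$ is a norm by Fact \ref{fact:cft}(ii). Now apply Fact \ref{fact:cft}(i) and \eqref{eq:ideal}.
\end{proof}

\subsection{Gaussian Lattices}

Now let $\epsilon=-1$ and $4\mid N$. The orthogonal ideals of $R$ are the primes of $\Z[i]=R/(\Phi_4)$, with $\m_0$ corresponding to $1+i$. For nonzero $\delta\in\Z[i]$, let $K_\delta$ be the $G$-lattice $\Z[i]$ with
\[
Q(z)=\operatorname{Re}(\delta z^2),\qquad tz=iz.
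\]
Its bilinear form is $\Tr(\delta zz')$, and its dual is $(2\delta)^{-1}\Z[i]$. So $D(K_\delta)\cong\Z[i]/(2\delta)$ as an $R$-module.

\begin{example}\label{ex:gaussian}
The group $D(K_{1+i})$ is $\m_0$-primary of order $8$. For $K_i$ we have $Q(x+iy)=-2xy$. The classes of $\frac12$ and $\frac i2$ have $q=0$ and are exchanged by $t$, and their sum has $q=\frac12$. Thus $D(K_i)\cong S_0$.
\end{example}

\begin{lemma}\label{lem:gaussian}
Let $\pi$ be a Gaussian prime of odd norm, and let $B$ be a $G$-metric group that is a line over $k=\Z[i]/(\pi)$. Then there is a $\delta$ such that $B$ is the $\pi$-primary component of $D(K_\delta)$, and all other components of $D(K_\delta)$ lie at primes of smaller norm.
\end{lemma}

\begin{proof}
Since $|B|$ is odd, $B$ is determined by the element $h(a,a)\in k^\times$ of \eqref{eq:h}, where $a$ is a generator. Take $\delta=\pi\beta$ with $\beta$ prime to $\pi$. The $\pi$-primary component of $D(K_\delta)$ is generated by $1/\pi$, and $b(r/\pi,1/\pi)=\Tr(\beta r/\pi)$ modulo $\Z$. Hence $h(1/\pi,1/\pi)=u\beta$, where $u\in k^\times$ does not depend on $\beta$. We may therefore obtain $B$ by prescribing $\beta$ modulo $\pi$. As $\Z[i]$ is Euclidean, we can choose $\beta$ of smaller norm than $\pi$.
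\end{proof}

\section{Lifts of Isometries}\label{sec:unitary}

We begin with $\epsilon=1$, where every $G$-metric group is admissible and the real places remove all obstructions.

\begin{theorem}\label{thm:unitary}
Every isometry $T$ of a metric group with $T^N=1$ has an $N$-lift.
\end{theorem}

\begin{proof}
A hermitian ideal has level $e\ge3$, and so is a prime of $E_e$. The infinite places ramify in $E_e/F_e$. By Lemma \ref{lem:existence} and (M1), we may assume that $\mu_\m(A)=0$ for all hermitian $\m$. By (M2), we may also assume that $A$ is anisotropic.

In the residue field of an orthogonal ideal we have $t=\pm1$. Lemmas \ref{lem:anisotropic} and \ref{lem:unipotent}(i) now show that $A$ is an orthogonal sum of groups on which $t=\pm1$ and of groups $S_\theta$. If $t$ acts nontrivially on any summand, then $N$ is even. The summands of the first kind are realized by Fact \ref{fact:lattices}(i), with $\tau=\pm1$. For the second kind, take $n\in\{2,4,6,8\}$ and the lattice
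\[
\{x\in\Z^n:x_1+\dots+x_n\in2\Z\},\qquad Q(x)=\tfrac12\textstyle\sum_jx_j^2,
\]
with $\tau$ changing the sign of $x_1$. The class of $(\frac12,\dots,\frac12)$ and its image under $\tau$ identify the discriminant form with $S_{n/8}$.
\end{proof}

\section{Lifts of Anti-Isometries}\label{sec:anti}

For the rest of the paper $\epsilon=-1$. Both moves now preserve $\gamma$, by Lemma \ref{lem:necessary}. We first identify the self-dual ideals and the parities that a lattice can have.

\begin{lemma}\label{lem:selfdual}
A maximal ideal of characteristic $\ell$ and level $e$ is self-dual if and only if one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $\ell$ is odd, $4\mid e$, and $\ell^j\equiv\frac e2-1\pmod e$ for some $j\ge0$;
\item $\ell=2$, and $2^j\equiv-1\pmod e$ for some $j\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ideal is self-dual exactly when $-t^{-1}$ is a Frobenius conjugate $t^{\ell^j}$ of $t$ in the residue field. For $\ell=2$ this is (ii). For odd $\ell$, the elements $t$ and $-t^{-1}$ have the same order only if $4\mid e$, and then $-t^{-1}=t^{e/2-1}$.
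\end{proof}

\begin{lemma}\label{lem:decomposition}
For every $G$-lattice $L$ there is a $G$-lattice $L'$ with $\mu_\m(D(L'))=\mu_\m(D(L))$ for all self-dual $\m$, which is an orthogonal sum of
\begin{enumerate}[label=(\roman*)]
\item a unimodular $G$-lattice,
\item a $G$-lattice killed by $\Phi_4$, and
\item lattices $(\fa,Q_\delta)$ in fields $E_d$ with $4\mid d\mid N$ and $d\geq8$.
\end{enumerate}
If $4\nmid N$, then only (i) occurs.
\end{lemma}

\begin{proof}
Any two $G$-lattices of full rank in $V=L\otimes\Q$ are overlattices of their intersection. By Fact \ref{fact:lattices}(iii) they have the same parities, so we may choose $L'$ to be any such lattice.

Write $V=\bigoplus_{d\mid N}V_d$, with $V_d=\ker\Phi_d(t)$. The map $\zeta\mapsto-\zeta^{-1}$ preserves the order $d$ of a root of unity if $4\mid d$, and exchanges the orders $d$ and $2d$ if $d$ is odd. So the $V_d$ with $4\mid d$ are orthogonal summands of $V$. Their common complement is the sum of the two totally isotropic spaces $\bigoplus_{d\text{ odd}}V_d$ and $\bigoplus_{d\text{ odd}}V_{2d}$. A stable lattice in the first of these, together with its dual in the second, gives (i). Any $G$-lattice of full rank in $V_4$ gives (ii). For the remaining $d$, the bilinear form on $V_d$ is the trace of a hermitian form over $E_d$. Diagonalizing it writes $V_d$ as an orthogonal sum of spaces $(E_d,Q_\delta)$, and in each we take a sufficiently divisible ideal $\fa$.
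\end{proof}

\subsection{Orders Not Divisible by Four}

\begin{theorem}\label{thm:two}
Let $N\equiv2\pmod4$. An anti-isometry $T$ of $A$ with $T^N=1$ has an $N$-lift if and only if
\begin{enumerate}[label=(\roman*)]
\item $\gamma(A)=1$,
\item $q(a+T^{N/2}a)=0$ for all $a\in A$, and
\item $\mu_\m(A)=0$ for every hermitian ideal $\m$.
\end{enumerate}
When $N=2$, the last condition is empty.
\end{theorem}

\begin{proof}
Condition (ii) is admissibility, so the conditions are necessary by Lemmas \ref{lem:necessary} and \ref{lem:decomposition}.

Conversely, they are preserved by (M2), so it is enough to show that an anisotropic $A$ satisfying them is zero. By Lemma \ref{lem:selfdual}, all self-dual ideals have characteristic $2$, and for $N=2$ the only one is $\m_0$. Condition (iii) and Lemma \ref{lem:anisotropic} give $A=A_{\m_0}$. By (ii), the nondegenerate pairing $b(a,T^{N/2}a')$ is alternating, so $|A|$ is a square. If $A\ne0$, then (i) and Lemma \ref{lem:unipotent}(ii) leave only $A=S_0$. This group violates (ii), since $N/2$ is odd.
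\end{proof}

\subsection{Orders Divisible by Four}

Let $4\mid N$. The involution $t^{N/2}$ now has $w=1$, so every $G$-metric group is admissible.

\begin{definition}\label{def:graph}
Let $\Gamma$ be the graph whose vertices are the positive multiples of $4$, with the following edges. Given a vertex $d$ and a prime $\ell$, write $d=e\ell^k$ with $\ell\nmid e$. We join $d$ to $d\ell$ if $(\ell,e)$ satisfies one of the conditions of Lemma \ref{lem:selfdual}. Let $\Gamma_N$ be the induced subgraph on the vertices dividing $N$. In either graph, the component containing $4$ is called \emph{principal}.
\end{definition}

Let $\m$ be self-dual, of characteristic $\ell$ and level $e$. The vertices $d$ of $\Gamma_N$ with $\Phi_d\in\m$ are those of the form $e\ell^k$. There is at least one, namely $e$ if $\ell$ is odd and $4e$ if $\ell=2$, and they form a path. We say that $\m$ \emph{belongs to} the component containing this path. Conversely, if $d$ and $d'$ are adjacent, then some self-dual ideal contains both $\Phi_d$ and $\Phi_{d'}$. Orthogonal ideals contain $\Phi_4$, and so belong to the principal component.

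\begin{definition}
For a component $\cC$ of $\Gamma_N$, let $\nu_\cC(A)\in\Z/2\Z$ be the sum of the parities $\mu_\m(A)$ over the self-dual ideals $\m$ that belong to $\cC$.
\end{definition}

\begin{proposition}\label{prop:parities}
Let $A$ be a $G$-metric group. There is a $G$-lattice $L$ with $\mu_\m(D(L))=\mu_\m(A)$ for all hermitian $\m$ if and only if $\nu_\cC(A)=0$ for every non-principal component $\cC$ of $\Gamma_N$.
\end{proposition}

\begin{proof}
Let $\cC$ be non-principal. All ideals belonging to it are hermitian, so for the forward implication we must show $\nu_\cC(D(L))=0$. It suffices to treat the summands in Lemma \ref{lem:decomposition}. A unimodular summand contributes nothing. Neither does a summand killed by $\Phi_d$ for a vertex $d\notin\cC$, since no prime of $E_d$ belongs to $\cC$. If $d\in\cC$, then all self-dual primes of $E_d$ belong to $\cC$. None of them is orthogonal, so no place ramifies in $E_d/F_d$, and Lemma \ref{lem:reciprocity} applies.

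For the converse, let $W$ be the $\F_2$-vector space with the hermitian ideals as a basis, modulo the subspace of vectors $\sum_\m\mu_\m(D(L))\,\m$ coming from $G$-lattices. Write $[\m]\in W$ for the class of a hermitian ideal, and put $[\m]=0$ for an orthogonal ideal.

We claim that $[\m]=[\m']$ whenever $\m\neq\m'$ are self-dual primes of the same field $E_d$, with $d$ a vertex. This is clear if both are orthogonal, so let $\m$ be hermitian, which forces $d\ge8$. If $\m'$ is hermitian, apply Lemma \ref{lem:existence} to $\{\m,\m'\}$. If $\m'$ is orthogonal, then it ramifies in $E_d/F_d$, and the same lemma applies to $\{\m\}$.

Adjacent vertices share a self-dual ideal, so $[\m]$ depends only on the component to which $\m$ belongs. On the principal component it equals $[\m_0]=0$. If the other $\nu_\cC(A)$ vanish, we obtain $\sum_\m\mu_\m(A)[\m]=0$, as required.
\end{proof}

\begin{theorem}\label{thm:four}
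Let $4\mid N$. An anti-isometry $T$ of $A$ with $T^N=1$ has an $N$-lift if and only if $\gamma(A)=1$ and $\nu_\cC(A)=0$ for every non-principal component $\cC$ of $\Gamma_N$.
\end{theorem}

\begin{proof}
The conditions are necessary by Lemma \ref{lem:necessary} and Proposition \ref{prop:parities}. Suppose that they hold. By Proposition \ref{prop:parities} and the two moves, we may assume that $A$ is anisotropic and that its hermitian parities vanish. By Lemma \ref{lem:anisotropic}, all primary components of $A$ then lie at primes of $\Z[i]$.

We remove the components of odd order by induction on the norm, as in the computation of the Witt group of $\Q$ in \cite[Chapter IV, Section 2]{MH73}. Among the primes of odd norm with $A_\pi\ne0$, choose one of largest norm. By Lemma \ref{lem:anisotropic}, $A_\pi$ is an orthogonal sum of lines. For each line $B$, use Lemma \ref{lem:gaussian} to add a group $D(K_\delta)$ whose $\pi$-component is $B^-$. The new $\pi$-component is $A_\pi\oplus A_\pi^-$, and reducing by its diagonal removes it. We then reduce further to an anisotropic group. This step introduces components only at Gaussian primes of smaller norm, so after finitely many steps $A=A_{\m_0}$.

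If $|A|$ is not a square, add the group $D(K_{1+i})$ of order $8$ and reduce again. Since (M2) divides the order by a square, we arrive at an anisotropic $A=A_{\m_0}$ of square order with $\gamma(A)=1$. By Lemma \ref{lem:unipotent}(ii), it is $0$ or $S_0$, and the latter is realizable by Example \ref{ex:gaussian}.
\end{proof}

\begin{corollary}\label{cor:twopower}
Let $N=2^k$ with $k\ge2$, or let $N=4p^k$ with $p$ an odd prime. An anti-isometry with $T^N=1$ has an $N$-lift if and only if $\gamma(A)=1$.
\end{corollary}

\begin{proof}
The pairs $(\ell,e)=(2,1)$ and $(p,4)$ satisfy Lemma \ref{lem:selfdual} with $j=0$, so $\Gamma_N$ is a path.
\end{proof}

\begin{corollary}
A metric group $A$ is the discriminant form of an even lattice with an anti-isometry of finite order if and only if $A\cong A^-$ and $\gamma(A)=1$.
\end{corollary}

\begin{proof}
The conditions are necessary by Lemma \ref{lem:necessary}. If they hold, then $A$ has an anti-isometry, and a suitable odd power of it is an anti-isometry whose order is a power of $2$. Apply Corollary \ref{cor:twopower}.
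\end{proof}

\section{Non-existence of Lifts of Finite Order}\label{sec:nonexistence}

It remains to see what happens when the order of the lift is not prescribed. The characteristic, level and self-duality of a composition factor of $(A,T)$ do not depend on $N$. So $\nu_\cC(A)$ is also defined for each component $\cC$ of the infinite graph $\Gamma$.

\begin{theorem}\label{thm:finite}
An anti-isometry $T$ of $A$ has a lift of finite order if and only if $\gamma(A)=1$ and $\nu_\cC(A)=0$ for every non-principal component $\cC$ of $\Gamma$.
\end{theorem}

\begin{proof}
A lift of finite order is an $N$-lift for some multiple $N$ of $4$. The intersection of a non-principal component of $\Gamma$ with $\Gamma_N$ is a union of non-principal components of $\Gamma_N$, so the conditions are necessary by Theorem \ref{thm:four}.

Conversely, choose a vertex on the path of each self-dual composition factor of $A$, and add the vertex $4$ to this finite set. For sufficiently divisible $N$, any two of these vertices that are connected in $\Gamma$ are connected in $\Gamma_N$. Theorem \ref{thm:four} then gives an $N$-lift.
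\end{proof}

\begin{proposition}\label{prop:independent}
The invariants in Theorem \ref{thm:four} are independent, as are those in Theorem \ref{thm:finite}: every sign $\gamma$ occurs together with every finitely supported family of parities $\nu_\cC$. Moreover, the vertices $8p$, for primes $p\equiv7\pmod8$, lie in distinct non-principal components of $\Gamma$.
\end{proposition}

\begin{proof}
Let $d$ be a vertex of a non-principal component. By Dirichlet's theorem there is a prime $\ell\equiv\frac d2-1\pmod d$, and hence a hermitian ideal $\m$ of characteristic $\ell$ and level $d$. Let $k_0$ be the fixed field of the involution on $k=R/\m$, and set
\begin{equation}\label{eq:line}
q(x)=\tfrac1\ell\Tr_{k_0/\F_\ell}(x\bar x)\qquad(x\in k).
\end{equation}
Since $t\bar t=-1$, multiplication by $t$ is an anti-isometry. This metric group has $\nu_\cC=1$ only for the component of $d$. Sums of such groups give all families of parities, and adding $Y$ changes $\gamma$ without changing them.

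Now let $p\equiv7\pmod8$, and consider the set of vertices $d$ with $v_2(d)=3$ and $v_p(d)=1$. An edge leaving this set must be associated with $\ell=2$ or $\ell=p$. The first case requires $2^j\equiv-1\pmod p$, which is impossible because $2$ is a square modulo $p$ and $-1$ is not. In the second case $v_2(e)=3$, and the edge requires $p^j\equiv\frac e2-1\equiv3\pmod8$, which is also impossible. So this set is a union of components. It contains $8p$, but it contains neither $4$ nor $8p'$ for any prime $p'\ne p$.
\end{proof}

\begin{example}
Let $A=\F_{729}\oplus\F_9$, with
\[
q(x,y)=\tfrac13\big(\Tr_{\F_{27}/\F_3}(x^{28})+y^4\big),\qquad T(x,y)=(\zeta x,\omega y),
\]
where $\zeta$ has order $56$ and $\omega$ has order $8$. Both summands are of the form \eqref{eq:line}. The norm $k^\times\to k_0^\times$ is onto, with fibers of size $|k_0|+1$, so each summand has
\[
\gamma=\frac{1-(|k_0|+1)}{|k_0|}=-1.
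\]
Thus $\gamma(A)=1$, and $A$ is the split quadratic space of dimension $8$ over $\F_3$. This is the metric group of the untwisted $(\Z/3\Z)^4$ gauge theory.

The second summand has level $8$ and belongs to the principal component. The first has level $56$ and does not. By Theorem \ref{thm:finite}, $T$ has no lift of finite order. On the other hand, $T^2$ has a $28$-lift by Theorem \ref{thm:unitary}, and $T^7$ has an $8$-lift by Corollary \ref{cor:twopower}. So the action of every proper subgroup of $\langle T\rangle$ is realized on a lattice.
\end{example}

\begin{example}
A parity obstruction may disappear when $N$ is enlarged. The vertex $132$ is isolated in $\Gamma_{132}$, because $21$ is not a power of $3$ modulo $44$ and $5$ is not a power of $11$ modulo $12$. In $\Gamma_{264}$ it lies on the path
\[
132,\quad 264,\quad 24,\quad 12,\quad 4,
\]
whose edges are associated with the pairs $(\ell,e)=(2,33)$, $(11,24)$, $(2,3)$ and $(3,4)$. Take a group \eqref{eq:line} of level $132$ and add $Y$. The resulting anti-isometry has order $132$. It has a $264$-lift, but no $132$-lift.
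\end{example}

\end{document}
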